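\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title{A short proof of the $r\log^{d-1}r$ lower bound\\ for weak epsilon-nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newenvironment{remark}
{\begin{trivlist}\item\textbf{Remark:\ }}{\end{trivlist}}

\begin{document}
\maketitle

\begin{abstract}
A \emph{weak $\frac1r$-net} for a finite set $X\subset\R^d$ is a set
of points piercing all convex sets that contain at least $|X|/r$
points of $X$. Bukh, Matou\v{s}ek, and Nivasch showed that, in each
fixed dimension $d\ge2$, their \emph{stretched grids} need weak
$\frac1r$-nets of size $\Omega(r\log^{d-1}r)$.

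We give a self-contained proof of about one page, which uses neither
stair-convexity nor a transference lemma. The geometry comes down to
evaluating one linear function, and the rest is a count of empty
axis-parallel boxes. The proof applies to all grids in which
consecutive coordinates have ratio at least $d$. These include the
stretched grids and, in the plane, the set
$\{1,2,4,\ldots,2^{m-1}\}^2$.
\end{abstract}

\section{Introduction and statement of results}\label{s:intro}

\paragraph{\boldmath Weak $\eps$-nets.}
Given a finite set $X\subset\R^d$ and a real number $r=1/\eps\ge1$,
call a convex set \emph{heavy} if it contains at least $|X|/r$ points
of $X$. A \emph{weak $\frac1r$-net} for $X$ is a set $N\subset\R^d$
that meets all heavy convex sets; the notion goes back to Haussler and
Welzl~\cite{HW}. We write $f(X,r)$ for the least size of such a net,
and $f(d,r)$ for the supremum of $f(X,r)$ over all finite nonempty
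$X\subset\R^d$.

Alon, B\'ar\'any, F\"uredi, and Kleitman~\cite{ABFK} showed that
$f(d,r)$ is finite. Rubin~\cite{Rubin2,Rubind} obtained the upper
bound $f(2,r)=O(r^{3/2+\delta})$ for every $\delta>0$, as well as
bounds with exponent smaller than $d$ for every $d\ge3$.

In the other direction, Bukh, Matou\v{s}ek, and
Nivasch~\cite[Theorem~1.1]{BMN} proved that
$f(d,r)=\Omega(r\log^{d-1}r)$ for every fixed $d\ge2$, with $X$ a
so-called stretched grid. For $d\ge3$ this has recently been surpassed
by Bhore, Browne, and Zheng~\cite{BBZ}, who showed that
$f(3,r)=\Omega(r^{3/2})$ and obtained larger exponents in higher
dimensions. Their point sets are quadratic lifts of configurations
with many incidences, and their result covers neither the plane nor
the stretched grid. To our knowledge, $\Omega(r\log r)$ remains the
best planar lower bound.

Here we give a short proof of the theorem of Bukh et al.\ in all
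dimensions, for a class of grids that contains theirs. Throughout,
implied constants depend only on~$d$.

\begin{theorem}\label{t:main}
Fix $d\ge2$. For each $r\ge1$ there is an integer $m$ such that every
\emph{lacunary grid} $G\subset\R^d$ of side $m$ satisfies
\[
f(G,r)=\Omega(r\log^{d-1}r).
\]
\end{theorem}

\paragraph{Lacunary grids.}
By a \emph{lacunary grid of side $m$} we mean a product
$G=X_1\times\cdots\times X_d$, where each
$X_i=\{x_{i,1},\ldots,x_{i,m}\}$ consists of positive numbers with
\begin{equation}\label{e:lac}
x_{i,j+1}\ge d\,x_{i,j}\qquad(1\le j<m).
\end{equation}
The simplest example is $\{1,d,d^2,\ldots,d^{m-1}\}^d$. In a stretched
grid of~\cite{BMN}, the $i$-th sequence starts at $1$ and grows at each
step by a factor of at least $K_i$, where $K_1=2^d$ and
$K_i=2^dx_{i-1,m}$ for $i\ge2$. Since $K_i\ge 2^d\ge d$, every
stretched grid is lacunary, and so Theorem~\ref{t:main} contains the
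theorem of~\cite{BMN}. In fact, any $m\ge r^{1/(d-1)}\ln r$ will do;
see the remark in Section~\ref{s:boxes}.

\paragraph{Convex hulls and empty boxes.}
For $u,v\in\R^d$ we write $u\le v$ if $u_i\le v_i$ for all $i$, and we
put
\[
(u,v]:=(u_1,v_1]\times\cdots\times(u_d,v_d].
\]
The only geometric fact we need is that a convex hull can be covered
by boxes with a common upper corner.

\begin{lemma}\label{l:cover}
Let $d\ge2$, let $q\in\R^d$ have positive coordinates, and let
$P\subset(0,q]$ be a finite set. Then
\[
\conv(P)\subseteq\bigcup_{p\in P}\,(p/d,\,q].
\]
\end{lemma}

Thus, to keep $\conv(P)$ away from a set $N$, it is enough to keep
each of these boxes away from $N$. In a lacunary grid, dividing a
point by $d$ moves it down by at most one grid step in each
coordinate, and this makes such boxes easy to find.

\begin{prop}\label{p:boxes}
For every $d\ge2$ there is a constant $c>0$ with the following
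property. Let $G\subset\R^d$ be a lacunary grid of side $2h$, where
$h\ge1$ is an integer, and let $N\subset\R^d$ have at most
$\frac12h^{d-1}$ points. Then there are a point $q\in G$ and a set
$P\subseteq G\cap(0,q]$ such that $(p/d,q]\cap N=\emptyset$ for all
$p\in P$, and
\[
|P|\ge\Bigl(\frac{c\ln h}{h}\Bigr)^{d-1}|G|.
\]
\end{prop}

The proposition is proved in Section~\ref{s:boxes} and the lemma in
Section~\ref{s:cover}. To deduce the theorem, we only have to
choose~$h$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $f(G,r)\ge1$ always holds, we may assume that $r$ is large. Put
$\rho:=r^{1/(d-1)}$, $h:=\lfloor c\rho\ln\rho\rfloor$, and $m:=2h$.
For large $r$ we have $h\ge\rho$, and hence $(c\ln h)/h\ge1/\rho$.

Let $N$ be any set of at most $\frac12h^{d-1}$ points. The set $P$
from Proposition~\ref{p:boxes} has at least
$|G|/\rho^{d-1}=|G|/r$ points, so $\conv(P)$ is heavy. By
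Lemma~\ref{l:cover}, $\conv(P)$ misses $N$. Therefore
$f(G,r)>\frac12h^{d-1}=\Omega(r\log^{d-1}r)$.
\end{proof}

\paragraph{Relation to earlier proofs.}
The argument of~\cite{BMN} has two parts. The first finds a large
stair-convex subset of the unit cube that avoids a given point set. It
is a union of empty dyadic boxes with a common, randomly chosen corner,
and the method was inspired by Roth~\cite{Roth}. The second and much
longer part carries this set over to the stretched grid. It
characterizes stair-convex hulls, compares them with convex hulls by
induction on the dimension, relates volumes to numbers of grid points,
and discards the grid points that are too close to the net in some
coordinate. (For a variant of the comparison step, Bukh et al.\ refer
to~\cite[Sec.~2.1.3]{Nivasch}.)

The idea of averaging over a common corner in
Proposition~\ref{p:boxes} is taken from the first part. We apply it
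directly in the grid, and we count corners of boxes instead of
estimating the volume of their union. The second part is replaced
entirely by Lemma~\ref{l:cover}. The linear function that proves this
lemma is also not new: Pach and Tardos~\cite{PT} used it, on rapidly
growing coordinates, to turn boxes containing the origin into
half-spaces in their lower bound for strong $\eps$-nets. The lemma can
also be viewed as a simple instance of the known closeness of ordinary
and max-plus convex hulls on a logarithmic scale; see Briec and
Horvath~\cite{BH}. Our contribution is the observation that this one
inclusion suffices for the lower bound for weak nets.

\section{Counting empty boxes}\label{s:boxes}

\begin{proof}[Proof of Proposition~\ref{p:boxes}]
Call a vector $s=(s_1,\ldots,s_d)$ of positive integers a \emph{shape}
if $s_1\cdots s_d\le h$, and let $S$ be the set of all shapes. If we
choose $s_1,\ldots,s_{d-1}\le k:=h^{1/(d-1)}$ arbitrarily, then
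$t:=h/(s_1\cdots s_{d-1})$ is at least $1$, and there are
$\lfloor t\rfloor\ge t/2$ choices for $s_d$. Hence
\begin{equation}\label{e:shapes}
|S|\ge\frac h2\Bigl(\sum_{1\le j\le k}\frac1j\Bigr)^{d-1}
\ge\frac h2\Bigl(\frac{\ln h}{d-1}\Bigr)^{d-1}.
\end{equation}

Let $g(a):=(x_{1,a_1},\ldots,x_{d,a_d})$ denote the grid point with
index vector $a$. For a shape $s$ and for
$b\in V:=\{h+1,\ldots,2h\}^d$, consider the box
\[
B_s(b):=\bigl(g(b-s),\,g(b)\bigr].
\]
It is well defined because $s_i\le h<b_i$ for all $i$. We call it
\emph{empty} if it misses~$N$.

Fix a shape $s$ and a point $y\in\R^d$. The condition
$x_{i,b_i-s_i}<y_i\le x_{i,b_i}$ holds for at most $s_i$ values of
$b_i$, so $y$ lies in $B_s(b)$ for at most $s_1\cdots s_d\le h$
vectors $b\in V$. Consequently, at most $h|N|\le\frac12h^d=\frac12|V|$
of the boxes of shape $s$ meet $N$. As this is true for every shape,
there is a $b\in V$ for which at least $\frac12|S|$ of the boxes
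$B_s(b)$, $s\in S$, are empty. With $\one=(1,\ldots,1)$, we set
\[
q:=g(b),\qquad
P:=\{\,g(b-s+\one): s\in S,\ B_s(b)\text{ is empty}\,\}.
\]
A point $p=g(b-s+\one)$ of $P$ satisfies $p\le q$, and also
$p/d\ge g(b-s)$ by~\eqref{e:lac}. So $(p/d,q]$ is contained in the
empty box $B_s(b)$. Different shapes give different points, whence
$|P|\ge\frac12|S|$. Since $|G|=(2h)^d$ and $2^{d+2}\le16^{d-1}$,
inequality~\eqref{e:shapes} gives the claim with $c=1/(16(d-1))$.
\end{proof}

\begin{remark}
The proposition holds for every side $m\ge2h$, with $c/4$ in place
of~$c$. To see this, let $\ell:=\lfloor m/(2h)\rfloor$, and run the
argument above on the subgrid of side $2h$ whose indices are
$\ell,2\ell,\ldots,2h\ell$. We obtain $q=g(\ell b)$ and at least
$\frac12|S|$ empty boxes $(g(\ell(b-s)),q]$. For each of them we may
put into $P$ all the $\ell^d$ points $g(a)$ with
\[
\ell(b_i-s_i)<a_i\le\ell(b_i-s_i+1)\qquad(i=1,\ldots,d),
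\]
since these satisfy $g(a)\le q$ and $g(a)/d\ge g(\ell(b-s))$. Thus
$|P|\ge\frac12\ell^d|S|$, while $|G|\le(4h\ell)^d$, and our bound on
$|P|/|G|$ loses only a factor of $2^d\le4^{d-1}$. The deduction of
Theorem~\ref{t:main} now applies to all
$m\ge2\lfloor\frac c4\rho\ln\rho\rfloor$, and in particular to all
$m\ge r^{1/(d-1)}\ln r$.
\end{remark}

\section{Covering a convex hull by boxes}\label{s:cover}

\begin{proof}[Proof of Lemma~\ref{l:cover}]
Let $y\in\conv(P)$. The box $(0,q]$ is convex, so it contains $y$. The
linear function $z\mapsto\sum_{i=1}^d z_i/y_i$ takes the value $d$ at
$y$, and therefore some $p\in P$ satisfies
\[
\frac{p_1}{y_1}+\cdots+\frac{p_d}{y_d}\le d.
\]
There are at least two terms on the left and all of them are positive,
so each is smaller than $d$. That is, $y_i>p_i/d$ for all $i$, and
$y\in(p/d,q]$.
\end{proof}

\section{Conclusion}\label{s:conclusion}

The lower bound $\Omega(r\log^{d-1}r)$ does not require each axis of
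the grid to be stretched much more than the previous one. Even the
ratio $d$ in~\eqref{e:lac} can be replaced by any fixed $\lambda>1$,
if the implied constant may depend on $\lambda$. Indeed, fix an
integer $t$ with $\lambda^t\ge d$. Keeping every $t$-th coordinate of
such a grid $G$ of side $tm$ leaves a lacunary grid $G'$ of side $m$,
and $f(G,t^dr)\ge f(G',r)$ because $|G|=t^d|G'|$. So the grid
$\{1,2,4,\ldots,2^{m-1}\}^d$ works in every dimension.

Stair-convexity yields more than the theorem considered here.
In~\cite{BMN} it also gives a matching upper bound for large stretched
grids, bounds for their diagonals, and a construction for the second
selection lemma. We have not reproved these results. The matching
upper bound shows that other point sets would be needed to narrow the
planar gap between $\Omega(r\log r)$ and $O(r^{3/2+\delta})$ from
below.

\end{document}
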